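\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mld}{mld}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
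\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Minimal exponents and products of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Hodge ideals of a hypersurface from above by multiplier ideals
attached to an arbitrary expression $df=\sum b_i\,da_i$. It follows that if $J$
is a sum of products of two ideals vanishing at a point, then the log canonical
threshold of $J$ is the largest minimal exponent of a function integral over $J$.
This answers two questions of Musta\c{t}\u{a}. We also obtain a valuative formula
for the minimal exponents of general complete intersections taken in such ideals.
\end{abstract}

\section{Introduction}

This paper has two purposes. The first is to compare the Hodge ideals of a
hypersurface, of all levels, with ordinary multiplier ideals. The second is to
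deduce sharp upper bounds for minimal exponents of hypersurfaces and complete
intersections whose singularities need not be isolated. The minimal exponent was
introduced in full generality by Saito \cite{Sai93}. It agrees with the log
canonical threshold when it is at most $1$, and its larger values detect rational
and higher Du Bois singularities (see \cite{Sai93}, \cite{MOPW23}, \cite{JKSY22}).
Several lower bounds for it are known, in terms of log resolutions \cite{MP20},
Jacobian ideals \cite{CKM22} and polar invariants \cite{DM23}. Upper bounds are
harder to find, because a divisor on a resolution may fail to contribute to the
vanishing cycles. The basic ones are the bound by the multiplicity
\cite[Theorem E]{MP20} and its weighted version \cite{CDM25}, and they involve
only monomial valuations.

\medskip
We now fix some notation and describe the problem. Let $X$ be a smooth connected
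complex algebraic variety of dimension $n$, and $P\in X$ a point with ideal $\fm$.
For a nonzero regular function $f$ vanishing at $P$ we write $\ta_P(f)$ for its
minimal exponent at $P$ and $J_f$ for the ideal generated by $f$ and its partial
derivatives. The integral closure of an ideal $J$ is denoted by $\overline{J}$.
In \cite[Questions 1.2 and 3.6]{Mus26} Musta\c{t}\u{a} asked whether
\begin{equation}\label{eq-question}
\ta_P(f)\leq \lct_P(\fm\fa)
\end{equation}
holds when $\fa\subset\fm$ and $f\in\fm\fa$, and, more optimistically, when $\fa$
is cosupported at $P$ and $f\in\overline{\fm\fa}$. He was motivated by a question
of D.~Kim \cite{Kim21}, which is the case $\fa=J_f$. He proved
\eqref{eq-question} for monomial ideals, and the weaker inequality
$\ta_P(f)\leq\lct_P(\fa)$ for $f\in\fm\fa$
\cite[Example 3.10 and Theorem 3.8]{Mus26}.

Our starting point is the following inclusion. Here $I_k(\alpha Z)$ is the
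$k$-th Hodge ideal of Musta\c{t}\u{a} and Popa \cite{MP19}, and $\SJ$ stands for
multiplier ideals.

\begin{theorem}\label{thm-hodge}
Assume that the divisor $Z$ of $f$ is reduced. Let $a_1,\dots,a_r$ and
$b_1,\dots,b_r$ be regular functions on $X$ such that
$df=\sum_{i=1}^r b_i\,da_i$, and let $J$ be an ideal containing $f$ and all the
products $a_ib_i$. Then for every $k\geq0$, every rational $\alpha\in(0,1]$ and
$0<\e\ll1$ we have
\begin{equation}
I_k(\alpha Z)\subset \SJ(f^{\alpha-\e}\cdot J^k)+(f,b_1,\dots,b_r).
\end{equation}
\end{theorem}

The number $r$ is arbitrary and the $a_i$ need not be coordinates. When all the
$b_i$ vanish at $P$, the last summand cannot produce a unit, and we get a
numerical bound.

\begin{theorem}\label{thm-df}
Let $f$ be a nonzero regular function with $f(P)=0$. If
$df=\sum_{i=1}^r b_i\,da_i$ with $b_1,\dots,b_r\in\fm$, then
\begin{equation}
\ta_P(f)\leq\lct_P(a_1b_1,\dots,a_rb_r).
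\end{equation}
\end{theorem}

Let us call an ideal $J$ \emph{decomposable at $P$} if near $P$ it is a finite
sum $\sum_i\fa_i\fb_i$ with $\fa_i,\fb_i\subset\fm$. Products of two ideals
contained in $\fm$ and monomial ideals contained in $\fm^2$ are of this kind.
The main result of the paper is the following.

\begin{theorem}\label{thm-main}
Let $J$ be a nonzero ideal which is decomposable at $P$.
\begin{enumerate}
\item[\rm(i)] Every nonzero $f\in\overline{J}$ satisfies $\ta_P(f)\leq\lct_P(J)$.
\item[\rm(ii)] If $f$ is a general linear combination of a finite system of
generators of $J$, then $\ta_P(f)=\lct_P(J)$.
\end{enumerate}
\end{theorem}

Taking $J=\fm\fa$ we see that both questions of Musta\c{t}\u{a} have an
affirmative answer, without any condition on the cosupport of $\fa\subset\fm$.
Hence so does the question of Kim, which Theorem \ref{thm-df} also sharpens (see
Corollary \ref{cor-questions}). Our proof of Theorem \ref{thm-hodge} draws on two
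earlier ideas. One is the comparison of the Hodge filtration with the Koszul
complex of $df$, as in \cite{MOPW23} and \cite{JKSY22}. The other is the use of
local vanishing on the terms of a Koszul complex, as in the proof of Skoda's
theorem in \cite[\S9.6]{Laz04} and in \cite{LL07}. The link between them is that
logarithmic vector fields map to a direct sum of relatively nef line bundles
built from the $a_i$.

For complete intersections we use the minimal exponent $\ta_P(Z)$ of Chen, Dirks,
Musta\c{t}\u{a} and Olano \cite{CDMO24}. We write $A(v)$ for the log discrepancy
of a divisorial valuation $v$ over $X$, and $t_+=\max\{t,0\}$.

\begin{theorem}\label{thm-ci}
Let $J_1,\dots,J_c$ be nonzero ideals decomposable at $P$, and set
\begin{equation}\label{eq-gamma}
\gamma=\inf_v\ \min_{i\,:\,v(J_i)>0}
\frac{A(v)+\sum_{j=1}^c\bigl(v(J_i)-v(J_j)\bigr)_+}{v(J_i)},
\end{equation}
where $v$ runs over the divisorial valuations whose center contains $P$. Let
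$f_j\in\overline{J_j}$ $(1\leq j\leq c)$ form a regular sequence at $P$, and let
$Z$ be the subscheme they define. Then $\ta_P(Z)\leq\gamma$. Equality holds if
$(f_1,\dots,f_c)$ is general among the tuples of linear combinations of
generators of $J_1,\dots,J_c$.
\end{theorem}

For powers of a single ideal this becomes completely explicit.

\begin{corollary}\label{cor-powers}
In Theorem \ref{thm-ci}, suppose that $J_j=\fa^{d_j}$ for a nonzero ideal
$\fa\subset\fm$ and integers $2\leq d_1\leq\dots\leq d_c$. Then
\begin{equation}
\gamma=\min_{1\leq i\leq c}\left\{i+\frac{\lct_P(\fa)-d_1-\dots-d_i}{d_i}\right\}.
\end{equation}
\end{corollary}

For $\fa=\fm$ we have $\lct_P(\fa)=n$, and this is the expression found in
\cite{CDM25} for cones over smooth complete intersections. Semi-quasihomogeneous
and Khovanskii non-degenerate complete intersections are treated in \cite{Lee26}.
In Theorem \ref{thm-ci} no coordinate system is involved.

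\medskip
We close the introduction with a comment on the hypothesis of
Theorem \ref{thm-main}. It cannot be weakened to $J\subset\fm^2$, as was observed
in \cite[Remark 3.7]{Mus26}: the ideal generated by $f=x_1x_2+x_3x_4$ has log
canonical threshold $1$, whereas $\ta_0(f)=2$. On the other hand, a function
singular at $P$ lies in many decomposable ideals, and a good choice among them
can improve the bound considerably (see Example \ref{ex-det}). We do not claim
that every function admits a choice for which equality holds.

\section{Preliminary definitions and known results}\label{sec-pre}

In this section we collect the facts on multiplier ideals, minimal exponents and
Hodge ideals on which the proofs rely. General references are \cite{Laz04},
\cite{MP19} and \cite{MP20}. All log resolutions are projective, and we often
write $g$ for the pull-back of a function $g$.

Let $\pi\colon Y\to X$ be a log resolution of nonzero ideals $\fa$ and $\fb$, with
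$\fa\SO_Y=\SO_Y(-F)$ and $\fb\SO_Y=\SO_Y(-F')$. The divisors $-F$ and $-F'$ are
$\pi$-nef. For rational $s,t\geq0$ the multiplier ideal is defined by
\begin{equation}
\omega_X\otimes\SJ(\fa^s\cdot\fb^t)=\pi_*\omega_Y(-\lfloor sF+tF'\rfloor).
\end{equation}
The threshold $\lct_P(\fa)$ is the supremum of the $s$ for which $\SJ(\fa^s)$ is
trivial at $P$. It is also the infimum of $A(v)/v(\fa)$ over the divisorial
valuations whose center contains $P$. It is monotone in $\fa$ and depends only on
$\overline{\fa}$. By the subadditivity of \cite{DK01} we have
\begin{equation}\label{eq-adic}
\lct_P(\fa+\fm^K)\leq\lct_P(\fa)+n/K\qquad(K\geq1).
\end{equation}
We use the relative Kawamata--Viehweg vanishing theorem in the following form
(see \cite[\S9.1]{Laz04}).

\begin{theorem}\label{thm-KV}
Let $\pi\colon Y\to X$ be a projective birational morphism of smooth varieties.
Let $\Delta$ be a $\mathbb{Q}$-divisor on $Y$ with simple normal crossing support
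and $L$ a divisor such that $L-\Delta$ is $\pi$-nef. Then
$\RR^q\pi_*\omega_Y(L-\lfloor\Delta\rfloor)=0$ for all $q>0$.
\end{theorem}

Let $f$ be a nonzero regular function with divisor $Z$, and $P\in Z$. The minimal
exponent $\ta_P(f)$ is the negative of the largest root of $b_{f,P}(s)/(s+1)$,
where $b_{f,P}$ is the local Bernstein--Sato polynomial. It is a positive rational
number if $df(P)=0$, and $\infty$ otherwise. As a function of $P$ it is lower
semicontinuous and takes finitely many values, the least of which is denoted by
$\ta(f)$. The following properties are known.

\begin{enumerate}
\item[(M1)] $\min\{\ta_P(f),1\}=\lct_P(f)$ (see \cite{MP20}). In particular $Z$ is
reduced near $P$ if $\ta_P(f)>1$.
\item[(M2)] If $V$ is a finite dimensional space of functions vanishing at $P$,
then $g\mapsto\ta_P(g)$ is lower semicontinuous on $V\setminus\{0\}$ for the
Zariski topology \cite[Theorem E]{MP20}.
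\item[(M3)] Assume that $Z$ is reduced. Let $\pi$ be a log resolution of $(X,Z)$
which is an isomorphism over $X\setminus Z$ and on which the strict transform of
$Z$ is smooth. Then $\ta(f)$ is at least the minimum of
$A(\ord_F)/\ord_F(f)$ over the exceptional prime divisors $F$ of $\pi$
\cite[Corollary D]{MP20}.
\item[(M4)] The minimal exponent is constant in a family of isolated hypersurface
singularities with constant Milnor number over a connected base \cite{Var82}.
\end{enumerate}

The next lemma is \cite[Proposition 3.1]{CKM22}. We include the short argument.

\begin{lemma}\label{lem-general}
Let $\fa=(g_1,\dots,g_N)$ be a nonzero proper ideal on a smooth connected variety.
Then a general linear combination $g$ of the $g_i$ satisfies
$\ta(g)\geq\lct(\fa)$.
\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon Y\to X$ of $\fa$ which is an isomorphism outside
its zero locus, and write $\fa\SO_Y=\SO_Y(-F)$. By Bertini's theorem the divisor
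of $g$ on $Y$ is $F+Z'$, where $Z'$ is smooth, has no component in common with
$F$, and $F+Z'$ has simple normal crossing support. Hence
$\lct(g)\geq\min\{1,\lct(\fa)\}$, which settles the case $\lct(\fa)\leq1$. If
$\lct(\fa)>1$, the zero locus of $\fa$ has codimension at least $2$. Then the
divisor of $g$ is reduced with strict transform $Z'$, and (M3) applies.
\end{proof}

For the rest of this section we assume that $Z$ is reduced, set $U=X\setminus Z$
and fix a rational number $\alpha\in(0,1]$. The $\mathcal{D}_X$-module
$\SM=\SO_X[1/f]f^{-\alpha}$ carries a Hodge filtration
\begin{equation}
F_k\SM=I_k(\alpha Z)\cdot f^{-k-\alpha}\quad(k\geq0),\qquad F_k\SM=0\quad(k<0),
\end{equation}
which defines the Hodge ideals $I_k(\alpha Z)\subset\SO_X$ of \cite{MP19}. They
are trivial on $U$, and $I_0(\alpha Z)=\SJ(f^{\alpha-\e})$. By
\cite[Corollary C]{MP20} we have
\begin{equation}\label{eq-criterion}
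I_k(\alpha Z)=\SO_X\quad\Longleftrightarrow\quad \ta(f)\geq k+\alpha.
\end{equation}
The Hodge filtration is contained in the pole order filtration $G$, given by
$G_k\SM=\SO_Xf^{-k-\alpha}$ for $k\geq0$ and $G_k\SM=0$ for $k<0$. Using
$\Omega_X^{n-j}\simeq\omega_X\otimes\bigwedge^jT_X$, we write the graded de Rham
complex as
\begin{equation}
\Gr^F_k\DR(\SM)=\Bigl[\omega_X\otimes{\textstyle\bigwedge^k}T_X\otimes\Gr^F_0\SM
\longrightarrow\cdots\longrightarrow\omega_X\otimes\Gr^F_k\SM\Bigr].
\end{equation}
It is placed in degrees $-k,\dots,0$ and has the Koszul differential of the action
of $T_X$ on $\Gr^F\SM$. The same notation is used for $G$.

\begin{proposition}\label{prop-log}
Let $\pi\colon Y\to X$ be a log resolution of $(X,Z)$ which is an isomorphism over
$U$. Set $D=\pi^*Z$, $E=D_{\mathrm{red}}$ and
\begin{equation}
\SN=\omega_Y(E-\lceil\alpha D\rceil),\qquad
\SE_k=\SN\otimes{\textstyle\bigwedge^k}T_Y(-\log E).
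\end{equation}
Then there is an isomorphism $\RR\pi_*\SE_k[k]\simeq\Gr^F_k\DR(\SM)$ in the
derived category of $X$, which over $U$ is given by
$\eta\otimes\Theta\mapsto\eta\otimes\Theta\otimes f^{-\alpha}$.
\end{proposition}

\begin{proof}
This combines three known results. Let $\SM_Y=\SO_Y[1/f]f^{-\alpha}$, with its
Hodge filtration. By \cite[\S\S6--7]{MP19} its filtered de Rham complex is filtered
quasi-isomorphic to the logarithmic complex
$\Omega_Y^\bullet(\log E)(-\lceil\alpha D\rceil)f^{-\alpha}$ with the stupid
filtration. Thus
$\Gr^F_k\DR(\SM_Y)\simeq\Omega^{n-k}_Y(\log E)(-\lceil\alpha D\rceil)[k]
\simeq\SE_k[k]$. By \cite[Theorem 8.1]{MP19}, $(\SM,F)$ is the filtered direct
image of $(\SM_Y,F)$. Finally, the graded de Rham functor commutes with proper
direct images \cite[\S2.3]{Sai88}. Over $U$ these identifications are the
tautological ones.
\end{proof}

\section{Some auxiliary results for Koszul complexes}\label{sec-koszul}

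In this section we prove two lemmas, which will let us write the comparison map
between $F$ and $G$ as an explicit map of complexes on a resolution. For a morphism
$\sigma\colon\SV\to\SL$ from a vector bundle to a line bundle and $k\geq1$, set
\begin{equation}
K_k(\sigma)=\Bigl[{\textstyle\bigwedge^k}\SV\longrightarrow
{\textstyle\bigwedge^{k-1}}\SV\otimes\SL\longrightarrow\cdots\longrightarrow
\SL^{\otimes k}\Bigr].
\end{equation}
This complex lies in degrees $-k,\dots,0$, and its differential is the contraction
$\iota_\sigma$. It is functorial in $\sigma$. A wedge product of $k$ sections of
$\ker\sigma$ is a cycle of degree $-k$. If $\SL=\SO$, then
$H^0K_k(\sigma)=\SO/\sigma(\SV)$.

We apply this to $\widetilde{T}=T_X\oplus\SO_Xe$ and
\begin{equation}
\sigma_f\colon\widetilde{T}\longrightarrow\SO_X,\qquad
\theta+he\longmapsto\theta(f)+hf,
\end{equation}
whose image is $J_f$. Let $\pr\colon\bigwedge^j\widetilde{T}\to\bigwedge^jT_X$ be
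the projection.

\begin{lemma}\label{lem-pole}
For $k\geq1$ there is a quasi-isomorphism
\begin{equation}
\rho\colon\omega_X\otimes K_k(\sigma_f)\longrightarrow\Gr^G_k\DR(\SM)
\end{equation}
which is $\eta\otimes\Theta\mapsto\eta\otimes\pr(\Theta)\otimes f^{-\alpha}$ in
degree $-k$, and a nonzero constant multiple of
$\eta\mapsto\eta\otimes[f^{-k-\alpha}]$ in degree $0$.
\end{lemma}

\begin{proof}
We have $\Gr^G_0\SM=\SO_Xf^{-\alpha}$ and $\Gr^G_j\SM=\SO_Z[f^{-j-\alpha}]$ for
$j\geq1$. A vector field $\theta$ sends $[f^{-j-\alpha}]$ to
$-(j+\alpha)\theta(f)[f^{-j-1-\alpha}]$. Define nonzero constants by $c_0=1$ and
$c_{j+1}=-(j+\alpha)c_j$, and put
\begin{equation}
\rho(\eta\otimes\Theta)=c_j\,\eta\otimes\pr(\Theta)\otimes[f^{-j-\alpha}]
\qquad\bigl(\Theta\in{\textstyle\bigwedge^{k-j}}\widetilde{T}\bigr).
\end{equation}
Since $\pr\circ\iota_{\sigma_f}\equiv\iota_{df}\circ\pr$ modulo $f$, this is a
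surjective map of complexes. Omitting the factor $\omega_X$, its kernel is
$e\wedge\bigwedge^{k-1}T_X$ in degree $-k$, and
$(e\wedge\bigwedge^{j-1}T_X)\oplus f\bigwedge^jT_X$ in degree $-j$ for $0\leq j<k$.
Now $\iota_{\sigma_f}(e\wedge w)=fw-e\wedge\iota_{df}w$. So $\iota_{\sigma_f}$ is
injective on each $e\wedge\bigwedge^{j-1}T_X$, and the kernel of $\rho$ is the
direct sum of the acyclic complexes
\begin{equation}
e\wedge{\textstyle\bigwedge^{j-1}}T_X\overset{\sim}{\longrightarrow}
\iota_{\sigma_f}\bigl(e\wedge{\textstyle\bigwedge^{j-1}}T_X\bigr)
\qquad(1\leq j\leq k).
\end{equation}
This proves the lemma.
\end{proof}

Let $\pi\colon Y\to X$ be a proper birational morphism of smooth varieties, and $N$
a bounded complex of vector bundles on $X$. Since $\RR\pi_*\omega_Y\simeq\omega_X$,
the terms of $\omega_Y\otimes\pi^*N$ are $\pi_*$-acyclic, and the trace map
identifies $\RR\pi_*(\omega_Y\otimes\pi^*N)$ with $\omega_X\otimes N$ term by term.

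\begin{lemma}\label{lem-duality}
Assume that $N^j=0$ for $j<-k$, and that $\pi$ is an isomorphism over a dense open
set $U\subset X$. Let $\SE$ be a vector bundle on $Y$, let
$\tau\colon\RR\pi_*\SE[k]\to\omega_X\otimes N$ be a morphism in the derived
category, and let $u\colon\SE[k]\to\omega_Y\otimes\pi^*N$ be a map of complexes.
If $\tau$ and $u$ induce the same map on $H^{-k}$ over $U$, then
$\tau=\RR\pi_*u$.
\end{lemma}

\begin{proof}
Set $C=\omega_Y\otimes\pi^*N\simeq\pi^!(\omega_X\otimes N)$. By Grothendieck
duality \cite{Har66}, $\tau=\RR\pi_*u'$ for a morphism $u'\colon\SE[k]\to C$ in the
derived category of $Y$. As $C$ is concentrated in degrees $\geq-k$, we have
\begin{equation}
\Hom(\SE[k],C)=\Hom_{\SO_Y}(\SE,H^{-k}C).
\end{equation}
The sheaf $H^{-k}C$ is a subsheaf of the vector bundle $C^{-k}$. An element of the
right-hand side is therefore determined by its restriction to $\pi^{-1}(U)$, and
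there $u$ and $u'$ agree.
\end{proof}

\section{Hodge ideals and multiplier ideals}\label{sec-hodge}

In this section we prove Theorem \ref{thm-hodge}. For $k=0$ it follows from
$I_0(\alpha Z)=\SJ(f^{\alpha-\e})$, so we assume that $k\geq1$.

Set $\fa_i=(a_i)+J$. Then $b_i\fa_i\subset J$. The ideals $J$ and $\fa_i$ contain
$f$, so they are trivial on $U=X\setminus Z$. Hence there is a log resolution
$\pi\colon Y\to X$ of $f\cdot J\cdot\fa_1\cdots\fa_r$ which is an isomorphism over
$U$. We keep the notation $D$, $E$, $\SN$, $\SE_k$ of Proposition \ref{prop-log},
and write
\begin{equation}
J\SO_Y=\SO_Y(-H),\qquad \fa_i\SO_Y=\SO_Y(-A_i).
\end{equation}
The divisors $H$ and $A_i$ are supported on $E$, and $-H$, $-A_i$ are $\pi$-nef.
Since $\lceil\alpha D\rceil-E=\lfloor(\alpha-\e)D\rfloor$, we have
\begin{equation}\label{eq-N}
\SN=\omega_Y(-\lfloor(\alpha-\e)D\rfloor)\subset\omega_Y.
\end{equation}

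Proposition \ref{prop-log}, the inclusion $F\subset G$ and Lemma \ref{lem-pole}
give a morphism
\begin{equation}
\tau\colon\RR\pi_*\SE_k[k]\simeq\Gr^F_k\DR(\SM)\longrightarrow
\Gr^G_k\DR(\SM)\simeq\omega_X\otimes K_k(\sigma_f).
\end{equation}
The sheaf $H^0\Gr^F_k\DR(\SM)$ is a quotient of $\omega_X\otimes F_k\SM$. By the
description of $\rho$ in degree $0$ it follows that
\begin{equation}\label{eq-image}
\operatorname{Im}H^0(\tau)=\omega_X\otimes\bigl(I_k(\alpha Z)+J_f\bigr)/J_f.
\end{equation}
Our first task is to describe $\tau$ on $Y$. The divisor of $f$ on $Y$ is supported
on $E$, so we have a morphism
\begin{equation}
\lambda\colon T_Y(-\log E)\longrightarrow\pi^*\widetilde{T},\qquad
\theta\longmapsto d\pi(\theta)-\frac{\theta(f)}{f}\,e.
\end{equation}
Its image lies in the kernel of $\pi^*\sigma_f$. Together with \eqref{eq-N}, its
$k$-th exterior power therefore defines a map of complexes
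\begin{equation}
u\colon\SE_k[k]\longrightarrow\omega_Y\otimes\pi^*K_k(\sigma_f).
\end{equation}

\begin{lemma}\label{lem-tau}
We have $\tau=\RR\pi_*u$.
\end{lemma}

\begin{proof}
Over $U$ the filtrations $F$ and $G$ coincide and $\pr\circ\lambda$ is the
identity. Thus
$\rho(u(\eta\otimes\Theta))=\eta\otimes\Theta\otimes f^{-\alpha}$ on $U$. By
Proposition \ref{prop-log} this means that $u$ and $\tau$ induce the same map on
$H^{-k}$ over $U$. Now apply Lemma \ref{lem-duality}.
\end{proof}

Next we bring in the expression $df=\sum b_i\,da_i$. Define
\begin{align}
\psi&\colon\widetilde{T}\longrightarrow\SO_X^{\oplus(r+1)},&
\theta+he&\longmapsto(\theta(a_1),\dots,\theta(a_r),h),\\
\sigma_b&\colon\SO_X^{\oplus(r+1)}\longrightarrow\SO_X,&
(h_1,\dots,h_r,h)&\longmapsto\textstyle\sum_ib_ih_i+fh.
\end{align}
Then $\sigma_b\circ\psi=\sigma_f$. We obtain a map of complexes
\begin{equation}
\Psi\colon\omega_X\otimes K_k(\sigma_f)\longrightarrow\omega_X\otimes K_k(\sigma_b),
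\end{equation}
which on $H^0$ is induced by the quotient map $\SO_X/J_f\to\SO_X/\fb$, where
$\fb=(f,b_1,\dots,b_r)$. On $Y$ we consider the subsheaf
\begin{equation}
\ST=\SO_Y(-A_1)\oplus\dots\oplus\SO_Y(-A_r)\oplus\SO_Y\subset\SO_Y^{\oplus(r+1)}.
\end{equation}
Because $b_i\fa_i\subset J$ and $f\in J$, the map $\pi^*\sigma_b$ restricts to
$\sigma\colon\ST\to\SO_Y(-H)$. Hence
\begin{equation}
\SC=\SN\otimes K_k(\sigma)
\end{equation}
is a subcomplex of $\omega_Y\otimes\pi^*K_k(\sigma_b)$.

\begin{proposition}\label{prop-factor}
\begin{enumerate}
\item[\rm(i)] The composite of $u$ with the map
$\omega_Y\otimes\pi^*K_k(\sigma_f)\to\omega_Y\otimes\pi^*K_k(\sigma_b)$ induced by
$\psi$ factors through $\SC$.
\item[\rm(ii)] We have $\RR^q\pi_*\SC^j=0$ for all $q>0$ and all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A vector field $\theta$ which is logarithmic along $E$ preserves the ideal of
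every effective divisor supported on $E$. As $a_i$ is a section of $\SO_Y(-A_i)$,
so is $\theta(a_i)$. Thus $\pi^*\psi\circ\lambda$ takes values in $\ST$, and the
composite maps $\SE_k$ into $\SN\otimes\bigwedge^k\ST=\SC^{-k}$.

(ii) Each term of $\SC$ is a direct sum of line bundles $\SN(L)$ with
$L=-lH-\sum_{i\in S}A_i$, where $l\geq0$ and $S\subset\{1,\dots,r\}$. Such an $L$
is $\pi$-nef, and $D$ is a principal divisor. By \eqref{eq-N} the assertion
follows from Theorem \ref{thm-KV} with $\Delta=(\alpha-\e)D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hodge}]
By Lemma \ref{lem-tau} and Proposition \ref{prop-factor} (i), the morphism
$\Psi\circ\tau$ factors through $\RR\pi_*\SC$. By
Proposition \ref{prop-factor} (ii), this object is represented by the subcomplex
$\pi_*\SC$ of $\omega_X\otimes K_k(\sigma_b)$. Its term of degree $0$ is
\begin{equation}
\pi_*\omega_Y\bigl(-\lfloor(\alpha-\e)D\rfloor-kH\bigr)
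=\omega_X\otimes\SJ(f^{\alpha-\e}\cdot J^k).
\end{equation}
The image of $H^0(\Psi\circ\tau)$ is therefore contained in
$\omega_X\otimes(\SJ(f^{\alpha-\e}\cdot J^k)+\fb)/\fb$. By \eqref{eq-image} the
same image equals $\omega_X\otimes(I_k(\alpha Z)+\fb)/\fb$. This gives the required
inclusion.
\end{proof}

\section{Minimal exponents of complex hypersurfaces}\label{sec-hyp}

In this section we deduce Theorems \ref{thm-df} and \ref{thm-main} and give some
applications. All statements are local, so we freely replace $X$ by an affine
neighborhood of $P$.

\begin{proposition}\label{prop-lc}
In the situation of Theorem \ref{thm-df}, set $J=(f,a_1b_1,\dots,a_rb_r)$. Assume
that $\ta_P(f)\geq k+\alpha$ for an integer $k\geq0$ and a rational number
$\alpha\in(0,1]$. Then every divisorial valuation $v$ whose center contains $P$
satisfies
\begin{equation}
A(v)\geq\alpha\,v(f)+k\,v(J).
\end{equation}
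\end{proposition}

\begin{proof}
For $k=0$ this is (M1). If $k\geq1$, then $Z$ is reduced near $P$, and
$I_k(\alpha Z)$ is trivial at $P$ by \eqref{eq-criterion}. Since
$(f,b_1,\dots,b_r)\subset\fm$, Theorem \ref{thm-hodge} shows that
$\SJ(f^{\alpha-\e}\cdot J^k)$ is trivial at $P$. Hence
$A(v)>(\alpha-\e)v(f)+k\,v(J)$, and we let $\e$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-df}]
We have $df(P)=0$, so $\ta_P(f)=k+\alpha$ for some $k$ and $\alpha$ as in
Proposition \ref{prop-lc}. As $v(f)\geq v(J)$, the proposition gives
$\lct_P(J)\geq\ta_P(f)$. It remains to check that $f$ is integral over
$(a_1b_1,\dots,a_rb_r)$ at $P$. Along any arc through $P$ with parameter $t$, the
function $f$ vanishes at $t=0$. Therefore
\begin{equation}
\ord_tf=\ord_t\Bigl(t\frac{df}{dt}\Bigr)
\geq\min_i\ord_t\Bigl(b_i\cdot t\frac{da_i}{dt}\Bigr)\geq\min_i\ord_t(a_ib_i),
\end{equation}
and the valuative criterion of integral dependence applies.
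\end{proof}

To pass from $J$ to $\overline{J}$ we need the following lemma. It is similar in
spirit to the reductions in \cite[Remark 3.9 and Example 3.10]{Mus26}.

\begin{lemma}\label{lem-closure}
Let $J$ be an ideal cosupported at $P$, and let $f\in\overline{J}$ be nonzero.
Then there is a nonzero $g\in J$ with $\ta_P(f)\leq\ta_P(g)$.
\end{lemma}

\begin{proof}
If $n=1$ then $\overline{J}=J$, so assume that $n\geq2$. Let $V_0$ be the linear
span of a finite system of generators of $J$, and $V=V_0+\CC f$. Take a log
resolution $\pi\colon Y\to X$ of $J$ which is an isomorphism outside $P$. Write
$J\SO_Y=\SO_Y(-H)$ with $H=\sum h_iE_i$. The support of $H$ is $\pi^{-1}(P)$. Each
$g\in V$ defines a section of $\SO_Y(-H)$, whose zero scheme we denote by $Z_g$.

For a nonempty set of indices $S$ put $E_S=\bigcap_{i\in S}E_i$. Let
$V^\circ\subset V$ be the set of those $g$ for which $Z_g\cap E_S$ is empty or a
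smooth divisor in $E_S$, for every $S$. The $E_S$ are projective, so $V^\circ$ is
Zariski open. It meets $V_0$ by Bertini's theorem, because $V_0$ generates
$\SO_Y(-H)$.

For $g\in V^\circ$, the divisor $Z_g$ is smooth near $\pi^{-1}(P)$ and $H+Z_g$ has
simple normal crossing support there. Thus $g$ has at most an isolated singularity
at $P$. By A'Campo's formula \cite{ACa75} its Milnor number $\mu(g)$ satisfies
\begin{equation}
1+(-1)^{n-1}\mu(g)=\sum_ih_i\cdot
\chi\Bigl(E_i\setminus\bigl(Z_g\cup\textstyle\bigcup_{j\neq i}E_j\bigr)\Bigr).
\end{equation}
For each $S$ the varieties $Z_g\cap E_S$ form a smooth projective family over the
connected set $V^\circ$, so their Euler characteristic does not depend on $g$. By
inclusion and exclusion, $\mu(g)$ is constant on $V^\circ$. By (M4), so is
$\ta_P(g)$. By (M2) this constant is at least $\ta_P(f)$, and any
$g\in V_0\cap V^\circ$ has the required property.
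\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i) Suppose first that $f\in J$. Then $f=\sum_ja_jb_j$ with $a_j,b_j\in\fm$ and
$a_jb_j\in J$. Applying Theorem \ref{thm-df} to
\begin{equation}
df=\sum_jb_j\,da_j+\sum_ja_j\,db_j
\end{equation}
we get $\ta_P(f)\leq\lct_P(J)$.

Now let $f\in\overline{J}$. For $K\geq2$ the ideal $J+\fm^K$ is decomposable at $P$
and cosupported at $P$, and its integral closure contains $f$. By
Lemma \ref{lem-closure}, the case just treated and \eqref{eq-adic},
\begin{equation}
\ta_P(f)\leq\lct_P(J+\fm^K)\leq\lct_P(J)+n/K.
\end{equation}
Letting $K\to\infty$ proves (i).

(ii) After shrinking $X$ we have $\lct(J)=\lct_P(J)$. The inequality opposite to
(i) then follows from Lemma \ref{lem-general}.
\end{proof}

\begin{corollary}\label{cor-questions}
Let $f$ be a nonzero regular function vanishing at $P$, and let $\fa\subset\fm$ be
an ideal.
\begin{enumerate}
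\item[\rm(i)] If $f\in\overline{\fm\fa}$, then $\ta_P(f)\leq\lct_P(\fm\fa)$.
\item[\rm(ii)] If $f\in\overline{\fa^d}$ with $d\geq2$, then
$\ta_P(f)\leq\lct_P(\fa)/d$.
\item[\rm(iii)] If $df(P)=0$, then for all local coordinates $x_1,\dots,x_n$
centered at $P$,
\begin{equation}
\ta_P(f)\leq\lct_P\Bigl(x_1\frac{\partial f}{\partial x_1},\dots,
x_n\frac{\partial f}{\partial x_n}\Bigr)\leq\lct_P(\fm J_f).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) are cases of Theorem \ref{thm-main}. For (iii), apply
Theorem \ref{thm-df} with $a_i=x_i$ and $b_i=\partial f/\partial x_i$.
\end{proof}

Part (i) answers \cite[Questions 1.2 and 3.6]{Mus26}. For $\fa=\fm$, part (ii) is
the known bound by $n/\operatorname{mult}_P(f)$.

Proposition \ref{prop-lc} also controls discrepancies. By \cite{MOPW23} and
\cite{JKSY22}, the condition $\ta_P(f)\geq k+1$ means that $Z$ has $k$-Du Bois
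singularities near $P$.

\begin{corollary}
If $df(P)=0$ and $\ta_P(f)\geq k+1$, then the minimal log discrepancy of the pair
$(X,Z)$ at $P$ satisfies $\mld_P(X,Z)\geq2k$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop-lc} with $\alpha=1$, $a_i=x_i$ and
$b_i=\partial f/\partial x_i$. Here $J\subset\fm^2$, so every prime divisor $F$
over $X$ with center $P$ satisfies $A(\ord_F)-\ord_F(f)\geq2k$.
\end{proof}

Equality holds for a non-degenerate quadratic form in $2k+2$ variables, as one
sees by blowing up the origin.

\begin{example}\label{ex-det}
Let $f=\det(x_{ij})$ be the generic determinant of size $p\geq4$. Its
Bernstein--Sato polynomial is $(s+1)\cdots(s+p)$, so $\ta_0(f)=2$, while
$\lct_0(\fm J_f)=4$ (see \cite{Mus26}). Expand $f=\sum_jx_{1j}C_{1j}$ along the
first row. The ideal $J=(x_{11}C_{11},\dots,x_{1p}C_{1p})$ is decomposable at $0$.
It vanishes on the cone of codimension $2$ where the last $p-1$ rows are linearly
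dependent, so $\lct_0(J)\leq2$. For this choice of $J$, Theorem \ref{thm-main}
gives the exact value of $\ta_0(f)$.
\end{example}

\begin{example}
Let $\fa$ be the ideal of the $p\times p$ minors of a generic $q\times q'$ matrix,
where $1\leq p\leq\min\{q,q'\}$. Its log canonical threshold is computed in
\cite{Doc13}. Applying Theorem \ref{thm-main} (ii) to $\fa^d$, we find that a
general form $f$ of degree $d\geq2$ in these minors has
\begin{equation}
\ta_0(f)=\frac1d\,\min_{0\leq i<p}\frac{(q-i)(q'-i)}{p-i}.
\end{equation}
\end{example}

\section{Minimal exponents of complete intersections}\label{sec-ci}

In this section we prove Theorem \ref{thm-ci} and Corollary \ref{cor-powers} by
reduction to a hypersurface. Let $y_1,\dots,y_c$ be the coordinates of $\CC^c$, and
set
\begin{equation}
W=X\times(\CC^c\setminus\{0\}),\qquad g=\sum_{j=1}^cy_jf_j,\qquad
\widetilde{J}=\sum_{j=1}^cy_jJ_j\SO_W.
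\end{equation}
By \cite[Theorem 1.1]{CDMO24}, the minimal exponent of the complete intersection
$Z\subset X$ is that of the function $g$ on $W$. A closed subset of $W$ which is
invariant under scaling of $y$ has closed image in $X$. Applying this to the
sublevel sets of the local minimal exponent of $g$, we obtain the local form
\begin{equation}\label{eq-cayley}
\ta_P(Z)=\min_{y\neq0}\ta_{(P,y)}(g).
\end{equation}

\begin{lemma}\label{lem-gamma}
The number $\gamma$ in \eqref{eq-gamma} is equal to
$\min_{y\neq0}\lct_{(P,y)}(\widetilde{J})$.
\end{lemma}

\begin{proof}
Let $v$ be a divisorial valuation over $X$ whose center contains $P$. Write
$e_j=v(J_j)$ and fix $i$ with $e_i>0$. Extend $v$ to the valuation $w$ over $W$
which is monomial in $y$ with $w(y_j)=(e_i-e_j)_+$. Its center contains $(P,y)$,
where $y$ is the $i$-th basis vector. Moreover $w(\widetilde{J})=e_i$ and
$A(w)=A(v)+\sum_j(e_i-e_j)_+$. This shows that
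$\min_y\lct_{(P,y)}(\widetilde{J})\leq\gamma$.

Conversely, let $w$ be a divisorial valuation over $W$ whose center contains some
$(P,y)$, and assume that $N=w(\widetilde{J})>0$. Let $v$ be its restriction to the
function field of $X$, and put $e_j=v(J_j)$ and $t_j=w(y_j)$. Then
$t_j\geq(N-e_j)_+$ for all $j$. Since $y\neq0$, some $t_j$ is zero, and so
$N\leq\max_je_j$. In particular $v$ is nontrivial. It is then a positive multiple
of $\ord_F$ for a prime divisor $F$ on a smooth birational model $Y$ of $X$ (see
\cite[Lemma 2.45]{KM98}), and its center contains $P$. Over the generic point of
$F$, the divisor $F\times\CC^c+\sum_j\{y_j=0\}$ on $Y\times\CC^c$ has simple normal
crossings. This gives $A(w)\geq A(v)+\sum_jt_j$, and therefore
\begin{equation}
\frac{A(w)}{N}\geq\varphi(N),\qquad\text{where}\quad
\varphi(s)=\frac{A(v)+\sum_j(s-e_j)_+}{s}.
\end{equation}
The function $\varphi$ is decreasing up to the least positive $e_j$, and monotone
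between consecutive positive values of the $e_j$. Its minimum on $(0,\max_je_j]$ is
thus attained at some $e_i>0$. Hence $A(w)/N\geq\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ci}]
The ideal $\widetilde{J}$ is decomposable at every point $(P,y)$ of $W$, and $g$ is
integral over it. Theorem \ref{thm-main} (i), \eqref{eq-cayley} and
Lemma \ref{lem-gamma} give $\ta_P(Z)\leq\gamma$.

The locus in $W$ where the local threshold of $\widetilde{J}$ is less than $\gamma$
is closed, invariant under scaling of $y$, and disjoint from the fiber over $P$.
After shrinking $X$ we may therefore assume that $\lct(\widetilde{J})=\gamma$. Let
$g_{jl}$ be the given generators of $J_j$. If $(f_1,\dots,f_c)$ is general, then
$g$ is a general linear combination of the generators $y_jg_{jl}$ of
$\widetilde{J}$. By Lemma \ref{lem-general} we get $\ta(g)\geq\gamma$ on $W$, and
\eqref{eq-cayley} gives $\ta_P(Z)\geq\gamma$.
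\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-powers}]
If $v(\fa)>0$, then $v(J_j)=d_j\,v(\fa)$, and the $i$-th quotient in
\eqref{eq-gamma} equals
\begin{equation}
\frac{1}{d_i}\Bigl(\frac{A(v)}{v(\fa)}+\sum_{j\leq i}(d_i-d_j)\Bigr)
=i+\frac{1}{d_i}\Bigl(\frac{A(v)}{v(\fa)}-d_1-\dots-d_i\Bigr).
\end{equation}
Taking the infimum over $v$ replaces $A(v)/v(\fa)$ by $\lct_P(\fa)$.
\end{proof}

\end{document}
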